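\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\pc}{{\rm pc}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\Pat}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\bd}{\partial}

\title[Entropy of almost all cut-and-project sets]
{Entropy and diffraction of almost all cut-and-project sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every window and almost every lattice, the
patch-counting entropy of a cut-and-project set is the density of the
lattice times the measure of the boundary of the window. For these lattices
we describe all invariant measures on the hull and find the diffraction of
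the unique one of maximal entropy. For circle rotations we determine exactly
how large the set of exceptions can be.
\end{abstract}

\maketitle

\section{Introduction}
Pleasants and Huck \cite{PH} showed that the $k$-free points of a lattice of
determinant 1 in $\R^n$ have patch-counting entropy $1/\zeta(nk)$, although
their measure entropy is zero and their diffraction is pure point. These
points form a cut-and-project set with an adelic internal space \cite{BMP},
and $1/\zeta(nk)$ is the Haar measure of the boundary of its window. When the
boundary of a window has measure zero, on the other hand, the entropy
vanishes and the hull is uniquely ergodic \cite{Sch,BLR}. Both results agree
with the formula
\begin{equation}\label{law}
h_\pc=d\,\theta(\bd W),
\end{equation}
where $W$ is the window, $\theta$ is Haar measure on the internal space and
$d$ is the density of the lattice of the scheme.

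Moody asked how the entropy is related to the boundary of the window, and
Schlottmann asked whether a boundary of positive measure rules out unique
ergodicity; see \cite{JLO,FGJO} for the history. Huck and Richard \cite{HR}
proved that the left side of \eqref{law} never exceeds the right. Equality
can fail completely, however. There are windows with a boundary of positive
measure that give uniquely ergodic hulls of entropy zero, both in odometers
\cite{BJL} and in Euclidean space \cite{FGJO}. This leaves open whether, for
a given window, \eqref{law} is the rule or the exception.

We prove that it is the rule. \emph{For every window that is the closure of
its interior, \eqref{law} holds for almost every lattice.} It is not even
necessary to move the lattice: in a fixed Euclidean scheme with an injective
star map, such as the Fibonacci or Ammann--Beenker scheme, \eqref{law} holds
for almost every similar copy of the window. The same is true for an
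arbitrary bounded Borel window, in almost every position, once its boundary
is understood up to null sets. For the same lattices, zero entropy, unique
ergodicity and pure point diffraction of all members of the hull are each
equivalent to the boundary being null. The counterexamples are therefore
destroyed by almost every change of lattice, however small.

Section~\ref{defns} contains the definitions. In Section~\ref{free} we show
that, almost surely, points lying over the boundary can be switched on and
off independently. This is the key step, and it is a multilinear form of the
continuity argument used to prove Steinhaus's theorem on difference sets
\cite{St}. The entropy is calculated in Section~\ref{entropy}.
Section~\ref{examples} treats three cases with no exceptional parameters,
the first being the $k$-free points. In Section~\ref{variational} we describe
the invariant measures, and in Section~\ref{diffraction} we show that the
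measure of maximal entropy has a flat diffuse background equal to a quarter
of the entropy. Section~\ref{exceptional} shows that ``almost every'' cannot
be improved: for circle rotations, the possible sets of exceptions are
precisely the subsets of null $F_\sigma$ sets.

The closest earlier work fixes the scheme and varies the window. Starting
from a nowhere dense set of positive measure and distributing its gaps
between a window and its complement, Markley and Paul \cite{MP} obtained
positive entropy for a residual set of choices. J\"ager, Lenz and Oertel
\cite{JLO} obtained \eqref{law} for a random choice. For $\mathcal B$-free
systems, where the Chinese Remainder Theorem is available, the hull and its
invariant measures are described in \cite{Pec,KLW,Kel,DKS,Cel}. Once the
independence of the boundary points is established, our
Section~\ref{variational} follows the plan of those papers. We know of no
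earlier result that gives \eqref{law} for an arbitrary prescribed window.

The standard results that we use are stated in an appendix, with labels
beginning with `A'.

\section{Definitions}\label{defns}
Let $H$ be a second countable, locally compact Abelian group with Haar
measure $\theta$, and let $L$ be a countable subgroup of $\R^n$. A
\emph{star map} is a homomorphism $\ell\mapsto\ell^*$ from $L$ to $H$ that
has dense image and whose graph $\mathcal L$ is a lattice in $\R^n\times H$.
We write $d$ for the density of $\mathcal L$. For $E\subset H$ and $y\in H$
put
\[X(E,y):=\{\ell\in L:\ell^*+y\in E\},\]
so that $X(E,y)-t=X(E,y+t^*)$ for $t\in L$. A \emph{window} is a relatively
compact Borel set $W\subset H$ of positive measure. It is \emph{proper} if it
is the closure of its interior.

Let $B_\rho$ be the open ball of radius $\rho$ about $0$ in $\R^n$. The
\emph{$\rho$-patch} of $X=X(W,y)$ at a point $t\in X$ is $(X-t)\cap B_\rho$.
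If $N(\rho)$ is the number of different $\rho$-patches, the
\emph{patch-counting entropy} is
\[h_\pc(X):=\limsup_{\rho\to\infty}
\frac{\log_2N(\rho)}{\operatorname{vol}B_\rho}.\]

The \emph{essential closure} $E^+$ of a Borel set $E$ consists of the points
all of whose neighbourhoods meet $E$ in positive measure. It is closed, and
$E\setminus E^+$ is null. For a window $W$ we put
\[W^-:=H\setminus(H\setminus W)^+,\qquad \bd:=W^+\setminus W^-.\]
Then $W^-$ is open, $\bd$ is compact, and $W^-\subset W\subset W^+$ up to
null sets. If $W=W^+$, and in particular if $W$ is proper, then $W^-$ is the
interior of $W$ and $\bd$ is its ordinary boundary.

Let $W_0:=H\setminus W$. Let $W_1$ be the interior of $W$ if $W$ is proper,
and $W$ itself otherwise. In either case
\begin{equation}\label{both}
\bd\subset W_0^+\cap W_1^+.
\end{equation}
For finite sets $\Pat\subset\F\subset L$ we define
\begin{align*}
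D(\F)&:=\{y\in H:\F^*+y\subset\bd\},\\
D(\Pat,\F)&:=\{y\in H:\Pat^*+y\subset W_1,\
(\F\setminus\Pat)^*+y\subset W_0\}.
\end{align*}
Thus $X(W,y)\cap\F=\Pat$ whenever $y\in D(\Pat,\F)$. We call the star map
\emph{free} for $W$ if
\begin{equation}\label{freedef}
\theta(U\cap D(\F))>0\quad\Longrightarrow\quad\theta(U\cap D(\Pat,\F))>0
\end{equation}
for all such $\Pat,\F$ and all open $U\subset H$. It is enough to check this
for $U$ in a countable base $\U$ of the topology, which we fix.

Finally, we call $y\in H$ \emph{typical} if
\begin{equation}\label{sandwich}
X(W^-,y)\subset X(W,y)\subset X(W^+,y)
\end{equation}
and $L^*+y$ meets each set $U\cap D(\Pat,\F)$, with $U\in\U$, that has
positive measure. Almost every $y$ is typical, by \eqref{moody}. If $W$ is
proper then \emph{every} $y$ is typical, since \eqref{sandwich} is automatic,
the sets $D(\Pat,\F)$ are open and $L^*$ is dense.

\section{Free boundaries}\label{free}
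Let $\xi$ be a random element of $H$. We say that $\xi$ \emph{smooths} a
Borel set $E$ if the map $x\mapsto 1_E(x+\xi)$ is continuous from $H$ to
$L^1(\mathbb P)$.

\begin{lemma}\label{smooth}
{\rm(a)} The sets smoothed by $\xi$ form an algebra. It contains $E$ if, for
every $\epsilon>0$, it contains a set $E'$ with
$\mathbb P(x+\xi\in E\triangle E')<\epsilon$ for all $x\in H$.

{\rm(b)} If the law of $\xi$ is absolutely continuous with respect to
$\theta$, then $\xi$ smooths every Borel set.
\end{lemma}

\begin{proof}
Part (a) holds because continuity in $L^1$ is preserved by products of
indicator functions, by complements and by uniform limits. For (b), let $f$
be the density of $\xi$. Then
\[\mathbb E\,|1_E(x+\xi)-1_E(x'+\xi)|
=\int|1_E(x+u)-1_E(x'+u)|\,f(u)\,{\rm d}\theta(u).\]
At the cost of an arbitrarily small error we may take $f$ bounded and of
compact support. For $x'$ near $x$ we may then replace $E$ by its
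intersection with a compact set. The integral tends to $0$ as $x'\to x$,
since translation is continuous in $L^1(\theta)$.
\end{proof}

The next lemma says that, when sets are in random relative position, passing
to their essential closures creates no new intersections of positive measure.
The $\xi_i$ are not assumed to be independent. In our application they may
all be multiples of a single random number.

\begin{lemma}\label{key}
Let $\xi_1,\dots,\xi_r$ be random elements of $H$ and let $E_i,C_i$ be Borel
sets with $C_i\subset E_i^+$. Suppose that $\xi_i-\xi_j$ smooths $E_i$ and
$C_i$ whenever $i\ne j$. Then, almost surely,
\[\theta\Bigl(\bigcap_{i=1}^r(C_i-\xi_i)\Bigr)>0\quad\Longrightarrow\quad
\theta\Bigl(\bigcap_{i=1}^r(E_i-\xi_i)\Bigr)>0.\]
\end{lemma}

\begin{proof}
For $0\le j\le r$ consider the random variable
\[M_j:=\theta\Bigl(\bigcap_{i\le j}(E_i-\xi_i)\cap
\bigcap_{i>j}(C_i-\xi_i)\Bigr).\]
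It is enough to show, for each $j\ge1$, that $M_{j-1}=0$ almost surely on the
event $A:=\{M_j=0\}$. Define
\[\phi(x):=\mathbb E\Bigl[1_A\prod_{i<j}1_{E_i}(x+\xi_i-\xi_j)
\prod_{i>j}1_{C_i}(x+\xi_i-\xi_j)\Bigr].\]
Every factor is bounded by 1 and depends continuously on $x$ in
$L^1(\mathbb P)$, so $\phi$ is continuous. Tonelli's theorem and the
substitution $x=y+\xi_j$ give
\[\int_{E_j}\phi\,{\rm d}\theta=\mathbb E[1_AM_j]=0,\qquad
\int_{C_j}\phi\,{\rm d}\theta=\mathbb E[1_AM_{j-1}].\]
If $\phi$ were positive at a point of $E_j^+$, it would be positive on a
neighbourhood of that point. This neighbourhood meets $E_j$ in positive
measure, contradicting the first equation. Hence $\phi$ vanishes on
$C_j\subset E_j^+$, and the second equation completes the proof.
\end{proof}

\begin{theorem}\label{asfree}
Let $\ell\mapsto\ell^*$ be a random star map and let $W$ be a window. Suppose
that, for each nonzero $\ell\in L$, the element $\ell^*$ smooths $W_0$,
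$W_1$, $\bd$ and the members of\/ $\U$. Then the star map is almost surely
free for $W$. In particular, this is so for every window if $\ell^*$ has an
absolutely continuous law for each $\ell\ne0$.
\end{theorem}

\begin{proof}
There are only countably many triples $\Pat,\F,U$ with $U\in\U$, so we may
fix one. For $\ell\in\F$ put $C_\ell=\bd$, and put $E_\ell=W_1$ or $W_0$
according as $\ell$ belongs to $\Pat$ or not. If $0\notin\F$, put
$C_0=E_0=H$. Now replace $C_0$ and $E_0$ by their intersections with $U$. By
\eqref{both} and the openness of $U$, we have $C_\ell\subset E_\ell^+$ for
all $\ell\in\F\cup\{0\}$. Since $\ell^*-\ell'^*=(\ell-\ell')^*$,
Lemma~\ref{key} applies to the elements $\ell^*$, and its conclusion is
\eqref{freedef}. The last statement follows from Lemma~\ref{smooth}(b).
\end{proof}

\section{Entropy calculations}\label{entropy}

The upper bound in the next theorem is that of \cite{HR}, with $\bd$ in place
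of the ordinary boundary. We include the short proof because it is used
again later.

\begin{theorem}\label{formula}
Let $W$ be a window and let $y$ be typical. Then
$h_\pc(X(W,y))\le d\,\theta(\bd)$. If the star map is free for $W$, then
\begin{equation}\label{main}
h_\pc(X(W,y))=d\,\theta(\bd),
\end{equation}
and the upper limit defining the entropy is a limit.
\end{theorem}

\begin{proof}
For a compact symmetric neighbourhood $T$ of $0$ in $H$, put
\[\bd^T:=(W^++T)\cap((H\setminus W^-)+T).\]
These sets are compact and decrease to $\bd$ as $T$ shrinks to $\{0\}$. Cover
the closure of $W$ by finitely many sets $y_i+T$. Every $\rho$-patch is
$X(W,y')\cap B_\rho$ for some $y'\in L^*+y$ that lies in one of the $y_i+T$,
and \eqref{sandwich} holds for $y'$. If $\ell^*+y_i\notin\bd^T$, then
$\ell^*+y_i+T$ either lies inside $W^-$ or misses $W^+$. In that case $i$
alone decides whether $\ell$ belongs to the patch. So
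\begin{equation}\label{upper}
N(\rho)\le\sum_i2^{|X(\bd^T,y_i)\cap B_\rho|}.
\end{equation}
By \eqref{compact} the entropy is at most $d\,\theta(\bd^T)$, and shrinking
$T$ gives the upper bound.

For the lower bound we may assume that $\theta(\bd)>0$. By \eqref{moody} we
can choose $y_0\in\bd$ such that $X(\bd,y_0)$ has density $d\,\theta(\bd)$,
and such that $y_0$ lies in none of the countably many sets $D(\F)$ that are
null. Take $\F=X(\bd,y_0)\cap B_\rho$. Then $0\in\F$ and $y_0\in D(\F)$, so
$\theta(D(\F))>0$. By freeness, $\theta(D(\Pat,\F))>0$ for every
$\Pat\subset\F$. Since $y$ is typical, there is a $t\in L$ with
$y+t^*\in D(\Pat,\F)$. If $0\in\Pat$ then $t\in X(W,y)$, and the $\rho$-patch
at $t$ meets $\F$ exactly in $\Pat$. Hence
\[\log_2N(\rho)\ge|\F|-1=(d\,\theta(\bd)+o(1))\operatorname{vol}B_\rho.
\qedhere\]
\end{proof}

\begin{corollary}\label{ae}
In each of the following cases the star map is free. Hence \eqref{main} holds
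for almost every $y$, and for every $y$ if the window is proper.
\begin{itemize}
\item[(i)] The window is any given $W\subset\R^m$, and
$\mathcal L=M\Z^{n+m}$ for almost every $M\in{\rm GL}(n+m,\R)$.
\item[(ii)] The star map is any given injective one into $\R^m$, and the
window is $gW$, for any given $W$ and almost every
$g\in\R_{>0}\times{\rm SO}(m)$.
\item[(iii)] The window is any given $W\subset\R^m/\Z^m$, with $L=\Z^n$ and
$\ell^*=A\ell$ for almost every real $m\times n$ matrix $A$.
\end{itemize}
\end{corollary}

\begin{proof}
In (i), almost every choice of the first $n$ rows of $M$ maps $\Z^{n+m}$
injectively into $\R^n$. Fix such a choice, and give the other rows
independent Gaussian entries. By Kronecker's theorem this almost surely
defines a star map, and $\ell^*$ is a nondegenerate Gaussian vector for
$\ell\ne0$. Now apply Theorem~\ref{asfree} and Fubini's theorem.

In (ii), choose $g$ according to a probability measure equivalent to Haar
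measure. The group acts transitively on $\R^m\setminus\{0\}$ if $m\ge2$, and
on each open half-line if $m=1$. So $g^{-1}\ell^*$ has an absolutely
continuous law for $\ell\ne0$. The star map $\ell\mapsto g^{-1}\ell^*$ is
therefore almost surely free for $W$, which means that the original one is
free for $gW$.

In (iii), if $A$ is uniformly distributed modulo 1 then so is $A\ell$, for
each $\ell\ne0$.
\end{proof}

\noindent{\bf Note on patch centres.}\quad
The upper bound remains valid if the centres of patches range over $X(K,y)$,
for any compact $K\supset W$, since we need only cover $K$ by the sets
$y_i+T$. When $H$ is compact we may thus centre patches at all points of the
lattice $L$, as in \cite{PH}, without affecting \eqref{main}.

\section{Examples}\label{examples}

Our first example shows that symmetry can remove the exceptional set. Let
$nk\ge2$, let $H=\prod_p(\Z/p^k\Z)^n$ with $\theta(H)=1$, and embed $L=\Z^n$
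diagonally, so that $d=1$. The $k$-free points are $X(W,0)$, where
\[W=\{y\in H:y_p\ne0\text{ for all }p\}.\]
Here $W=W^+$ and $W$ has empty interior, so $\bd=W$ and
$\theta(\bd)=1/\zeta(nk)$. We take $\U$ to consist of clopen sets, which are
smoothed by every random element.

Choose $g$ from the Haar measure of $\prod_p{\rm GL}(n,\Z/p^k\Z)$, and let
$\ell\ne0$. For all but finitely many $p$, the component $(g\ell)_p$ is
uniformly distributed on the $p^{nk}-p^{n(k-1)}$ vectors that are nonzero
modulo $p$. So it takes each value with probability at most $2p^{-nk}$. This
is summable, and Lemma~\ref{smooth}(a) shows that $g\ell$ smooths $W$: take
$E'$ to be the clopen set defined by the primes $p\le Q$, with $Q$ large. By
Theorem~\ref{asfree}, the star map $\ell\mapsto g\ell$ is free for some $g$.
But $gW=W$, so the original star map is free too.

The point $y=0$ is typical. Indeed, replacing $W$ by $E'$ changes the measure
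of $U\cap D(\Pat,\F)$ by $O(\sum_{p>Q}p^{-nk})$, and changes its trace on
$\Z^n$ by a set of upper density of the same order. The density of that trace
therefore equals the measure. Theorem~\ref{formula} now gives
$h_\pc=1/\zeta(nk)$, which is Theorem~3 of \cite{PH}.

The second example is an Archimedean counterpart of the first, and covers the
golden mean. From now on $\T=\R/\Z$.

\begin{proposition}\label{dioph}
Let $\tau>4$. Let $W$ be what remains of\/ $\T$ when the open interval of
radius $cq^{-\tau}$ about each reduced fraction $a/q$ is removed, where $c>0$
is small enough that $\theta(W)>0$. Then $\ell\mapsto\ell\alpha$ is free for
$W$ for every real algebraic irrational $\alpha$. Consequently
$h_\pc(X(W,y))=\theta(W)$ for almost every $y$.
\end{proposition}

\begin{proof}
Since $W$ is compact and nowhere dense, $\bd=W^+$, which is $W$ apart from a
null set. Suppose that $\theta(U\cap D(\F))>0$, and let $j\in\F$. We shall
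find an open interval $U'\subset U$ such that $U'+j\alpha$ misses $W$ and
$\theta(U'\cap D(\F\setminus\{j\}))>0$. Doing this for each
$j\in\F\setminus\Pat$ in turn proves \eqref{freedef}.

Fix $\epsilon>0$ with $(2+\epsilon)^2<(1-\epsilon)\tau$. Almost every real
number has irrationality exponent 2. So we can choose $y\in U\cap D(\F)$ such
that each $y+\ell\alpha$, $\ell\in\F$, has this exponent and is not an
endpoint of a removed interval. Take $a/q$ within $q^{-2}$ of $y+j\alpha$,
with $q$ large, and let $U'+j\alpha$ be the removed interval about $a/q$. For
$\ell\in\F\setminus\{j\}$, we ask which removed intervals, about fractions
$a'/q'$, can meet $U'+\ell\alpha$.

Those with $q'\le q^{1-\epsilon}$ cannot. Their distance from $y+\ell\alpha$
is $\gg q'^{\,-2-\epsilon}$, whereas $U'+\ell\alpha$ lies within $2q^{-2}$ of
that point. Nor can those with $q^{1-\epsilon}<q'\le q^{1+\epsilon}$. By
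Roth's theorem for $(\ell-j)\alpha$, the two centres are
$\gg q^{-(2+\epsilon)^2}$ apart, while both radii are
$O(q^{-(1-\epsilon)\tau})$. Finally, let $Q\ge q^{1+\epsilon}$. The fractions
with $Q<q'\le2Q$ are at least $1/(4Q^2)$ apart, so $O(1+Q^2q^{-\tau})$ of
their intervals meet $U'+\ell\alpha$. Each has length $O(Q^{-\tau})$, and
summing over dyadic $Q$ gives a total length $o(q^{-\tau})$. Thus all but a
proportion $o(1)$ of $U'$ lies in $D(\F\setminus\{j\})$.
\end{proof}

In the third example the rotation is replaced by a quadratic sequence. The
sequence itself then supplies the random slope, and there are no exceptions
at all.

\begin{proposition}\label{quadratic}
For every irrational $\alpha$ and every proper window $W\subset\T$, the set
$\{\ell\in\Z:\alpha\ell^2\in W\}$ has patch-counting entropy $\theta(\bd)$.
\end{proposition}

\begin{proof}
The patch at $t$ consists of the $\ell$ with $|\ell|<\rho$ and
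$y+\beta\ell+\alpha\ell^2\in W$, where $(y,\beta)=(\alpha t^2,2\alpha t)$.
By Weyl's theorem these points are dense in $\T^2$.

Given $\epsilon>0$, cover $\T^2$ by $O_\epsilon(\rho)$ rectangles, on each of
which $y+\beta\ell$ varies by at most $\epsilon$ for all $|\ell|<\rho$. The
rectangle determines the patch, except at those $\ell$ for which the value of
$y+\beta\ell+\alpha\ell^2$ at its centre lies in $\bd+[-\epsilon,\epsilon]$.
By \eqref{weyl} there are $(\theta(\bd+[-\epsilon,\epsilon])+o(1))2\rho$ of
these. Letting $\epsilon\to0$ gives the upper bound.

Now let $\theta(\bd)>0$. Choose $y$ uniformly in $\bd$ and $\beta$ uniformly
in $\T$, independently, and put $\xi_\ell=\beta\ell+\alpha\ell^2$. For
$\ell\ne0$ we have $y+\xi_\ell\in\bd$ with probability $\theta(\bd)$. So
there is a set $\F\subset\Z\cap B_\rho$, with $0\in\F$ and
$|\F|\ge\theta(\bd)(2\rho-2)$, such that $\bigcap_{\ell\in\F}(\bd-\xi_\ell)$
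has positive measure with positive probability. The differences
$\xi_\ell-\xi_{\ell'}$ are uniformly distributed for $\ell\ne\ell'$. By
Lemma~\ref{key}, for each $\Pat\subset\F$ there is a pair $(y,\beta)$ with
$y+\xi_\ell\in W_1$ for $\ell\in\Pat$ and $y+\xi_\ell\in W_0$ for
$\ell\in\F\setminus\Pat$. These conditions are open, so they hold for some
$(\alpha t^2,2\alpha t)$. Hence $N(\rho)\ge2^{|\F|-1}$.
\end{proof}

\section{Invariant measures and the variational principle}\label{variational}

Give the closed subsets of $\R^n$ the Fell topology, which is compact and
metrizable. The \emph{hull} $\mathbb X$ of $X(W,y)$ is the closure of the set
of its translates by $\R^n$. The \emph{entropy} $h(\mu)$ of a
translation-invariant probability measure $\mu$ is the Kolmogorov--Sinai
entropy, to base 2, of the action of $\Z^n$.

Let $Z:=(\R^n\times H)/\mathcal L$, with its Haar probability measure. For
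$z=(t,y)+\mathcal L$, the set $X(E,z):=t+X(E,y)$ is well defined. Following
the practice of \cite{KR} of keeping track of the point of $Z$, we put
\[\mathbb Y:=\{(z,X):X(W^-,z)\subset X\subset X(W^+,z)\},\]
and write $\mathbb Y_z$ for the sets $X$ paired with $z$. The space
$\mathbb Y$ is translation invariant. It is compact because $W^-$ is open and
$W^+$ is compact.

For $0\le p\le1$, choose $z$ at random and add each point of $X(\bd,z)$ to
$X(W^-,z)$ independently with probability $p$. This defines an invariant
measure $\tilde\mu_p$ on $\mathbb Y$. Let $\mu_p$ be the law of the resulting
set.

\begin{theorem}\label{measures}
Suppose that the star map is free for $W$ and that $y$ is typical.
\begin{itemize}
\item[(i)] For almost every $z\in Z$, we have $\mathbb Y_z\subset\mathbb X$.
\item[(ii)] The invariant probability measures on $\mathbb X$ are exactly the
projections of the invariant probability measures on $\mathbb Y$.
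\item[(iii)] Each such measure $\mu$ has $h(\mu)\le d\,\theta(\bd)$, with
equality if and only if $\mu=\mu_{1/2}$.
\end{itemize}
\end{theorem}

\begin{proof}
Almost every $y_0\in H$ lies in none of the countably many null sets
$D(\F)\setminus D(\F)^+$. Take such a $y_0$ and a set $X$ with
$X(W^-,y_0)\subset X\subset X(W^+,y_0)$. Given $\rho$, put
$\F=X(\bd,y_0)\cap B_\rho$ and $\Pat=X\cap\F$.

For $\ell\in(L\cap B_\rho)\setminus\F$, the point $\ell^*+y_0$ lies in the
open set $W^-$ if $\ell\in X$, and in the open set $H\setminus W^+$ if not.
Only finitely many of these points lie in a given compact neighbourhood of
$W^+$. So the same statements hold with $y_0$ replaced by any point of a
small enough $U\in\U$ containing $y_0$. Since $y_0\in D(\F)^+$, we have
$\theta(U\cap D(\F))>0$. As the star map is free and $y$ is typical, there is
a $t\in L$ with $y+t^*\in U\cap D(\Pat,\F)$. By \eqref{sandwich}, the set
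$X(W,y)-t$ agrees with $X$ in $B_\rho$. Letting $\rho\to\infty$ shows that
$X\in\mathbb X$, and (i) follows by translation.

An invariant measure on $\mathbb Y$ projects to Haar measure on $Z$, by
unique ergodicity. By (i), its other projection is carried by $\mathbb X$.
Conversely, \eqref{sandwich} shows that the compact invariant set
$\mathbb Y\cap(Z\times\mathbb X)$ projects onto $\mathbb X$. Any invariant
measure on $\mathbb X$ can be lifted to this set, and the lift can be made
invariant by averaging. This proves (ii).

Let $\tilde\mu$ be an invariant lift of $\mu$. It is a joining of $\mu$ with
a group rotation, so $h(\tilde\mu)=h(\mu)$. List the points of
$X(\bd,z)\cap[0,1)^n$ in lexicographic order, noting that their number is
bounded. Let $\mathcal Q$ be the finite partition of $\mathbb Y$ that records
which of them belong to $X$. The translates of $\mathcal Q$ by $\Z^n$,
together with $z$, determine $X$. So \eqref{AR} gives
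\[h(\mu)=\inf_{N\ge1}N^{-n}\,
{\rm H}_{\tilde\mu}\bigl(X\cap[0,N)^n\bigm|z\bigr),\]
where ${\rm H}$ denotes conditional entropy. By \eqref{mean},
\[{\rm H}_{\tilde\mu}\bigl(X\cap[0,N)^n\bigm|z\bigr)
\le\int_Z|X(\bd,z)\cap[0,N)^n|\,{\rm d}z=d\,\theta(\bd)N^n.\]
Equality holds if and only if, for almost every $z$, all subsets of
$X(\bd,z)\cap[0,N)^n$ are equally likely to be the part that belongs to $X$.
By invariance, this is so for every $N$ if and only if
$\tilde\mu=\tilde\mu_{1/2}$.
\end{proof}

The same calculation gives
\[h(\mu_p)=-d\,\theta(\bd)\bigl(p\log_2p+(1-p)\log_2(1-p)\bigr),\]
so every value between $0$ and $h_\pc$ is the entropy of an invariant
measure. For a proper window the theorem applies to every $y$. This includes
those $y$ for which $L^*+y$ misses the boundary, whose hull is minimal
\cite{Sch}.

\section{Diffraction spectrum}\label{diffraction}

Autocorrelations are taken along the balls $B_\rho$, as in \cite{BMP}. Let
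$\mathcal L^\circ\subset\R^n\times\widehat H$ be the dual lattice of
$\mathcal L$, and let $\lambda$ be Lebesgue measure on $\R^n$.

\begin{theorem}\label{diff}
Put $f:=1_{W^-}+p\,1_\bd$. For $\mu_p$-almost every $X$, the autocorrelation
$\gamma$ of $X$ exists and
\[\widehat\gamma=d^2\sum_{(u,\chi)\in\mathcal L^\circ}
|\widehat f(\chi)|^2\,\delta_u+p(1-p)\,d\,\theta(\bd)\,\lambda.\]
In the situation of Theorem~\ref{measures}, the measure of maximal entropy
therefore has diffuse background $\frac14h_\pc\,\lambda$.
\end{theorem}

\begin{proof}
Translation does not affect the autocorrelation, so we may take
$z=(0,y)+\mathcal L$. The set $X-X$ lies in the uniformly discrete set
$X(W^+-W^+,0)$. It is therefore enough to find, for each $a\in L$, the
density of $\{\ell\in X:\ell+a\in X\}$.

Given $y$, the point $\ell$ belongs to this set with probability
$f(\ell^*+y)f(\ell^*+a^*+y)$ if $a\ne0$, and with probability $f(\ell^*+y)$
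if $a=0$. These events split into at most two independent families, by taking
alternate terms along each progression with difference $a$. The strong law of
large numbers and \eqref{moody} show that, almost surely,
\[\gamma=d\sum_{a\in L}(f*\tilde f)(a^*)\,\delta_a
+d\int(f-f^2)\,{\rm d}\theta\cdot\delta_0,\]
where $\tilde f(x)=f(-x)$. The integral is $p(1-p)\theta(\bd)$, and the
result follows from \eqref{poisson}.
\end{proof}

We can now answer the questions of Moody and Schlottmann for almost all
schemes.

\begin{corollary}\label{dichotomy}
Suppose that the star map is free for $W$, as it is in each case of
Corollary~\ref{ae}, and that $y$ is typical. Then the following statements
are equivalent:
\begin{itemize}
\item[(i)] $\theta(\bd)=0$;
\item[(ii)] $h_\pc(X(W,y))=0$;
\item[(iii)] the hull $\mathbb X$ is uniquely ergodic;
\item[(iv)] every member of\/ $\mathbb X$ is pure point diffractive.
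\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{formula} shows that (i) and (ii) are equivalent. Suppose that
$\theta(\bd)>0$. Then $\mu_0$ and $\mu_{1/2}$ are different invariant
measures on $\mathbb X$, by Theorem~\ref{measures}, so (iii) fails. By
Theorem~\ref{diff}, so does (iv).

Now suppose that $\theta(\bd)=0$. Then $\mathbb Y_z$ has a single element for
almost every $z$, so (iii) follows from Theorem~\ref{measures}(ii). The
boundary of $W^+$ is contained in $\bd$, so it is null. By \eqref{compact},
each member of $\mathbb X$ differs from some $X(W^+,z)$ by a set of density
zero. It has the autocorrelation on the left of \eqref{poisson}, with
$f=1_{W^+}$, and this gives (iv).
\end{proof}

\section{The size of the exceptional set}\label{exceptional}

In this section $L=\Z$, $H=\T$ and $\ell^*=\ell\alpha$. We call an irrational
$\alpha$ \emph{exceptional} for $W$ if \eqref{main} fails for some typical
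$y$.

\begin{theorem}\label{sharp}
Let $\mathcal E\subset\T$ be a set of irrationals. There is a window for
which every $\alpha\in\mathcal E$ is exceptional if and only if $\mathcal E$
is contained in an $F_\sigma$ set of measure zero.
\end{theorem}

\begin{proof}
Fix a window. The two measures in \eqref{freedef} are continuous functions of
$\alpha$, since translation is continuous in $L^1$. So the set on which the
first is positive and the second is zero is an $F_\sigma$. Taking the union
over $\Pat$, $\F$ and $U\in\U$, we see that the $\alpha$ that are not free
form an $F_\sigma$ set. It is null by Corollary~\ref{ae}, and it contains
every exceptional $\alpha$ by Theorem~\ref{formula}.

Conversely, let $\mathcal E$ lie in a null $F_\sigma$ set. Then the points
$r\alpha$ in $[0.4,0.6]$, with $r\ge1$ and $\alpha\in\mathcal E$, are covered
by an increasing sequence of compact null sets $K_j\subset[0.4,0.6]$. Put
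$I=[0,0.1]$ and $J=[0.4,0.7]$. Choose open intervals $G_j$ and $G_j'$, whose
centres are dense in $I$ and $J$ respectively, so short that
\[\theta(G_j)+\theta(G_j')+\theta(G_j+K_j)<2^{-j}/100\qquad(j\ge1).\]
This is possible because $K_j$ is compact and null. The window
\[W:=\Bigl(I\setminus\bigcup_jG_j\Bigr)\cup
\Bigl(J\setminus\bigcup_j\bigl(G_j'\cup(G_j+K_j)\bigr)\Bigr)\]
is compact and nowhere dense, so $\theta(\bd)=\theta(W)$.

Given $\alpha\in\mathcal E$, choose $r$ and $s$ with $v:=r\alpha\in K_s$, and
let $U$ be the interior of $I\setminus\bigcup_{j<s}G_j$. A point of
$U\setminus W$ lies in some $G_j$ with $j\ge s$, and therefore
\begin{equation}\label{forbidden}
x\in U,\ x\notin W\quad\Longrightarrow\quad x+v\notin W.
\end{equation}
On the other hand, $\theta(U\cap W\cap(W-v))\ge0.09$. So there is a compact
interval $U'\subset U$ with $\eta:=\theta(U'\cap W\cap(W-v))>0$.

We repeat the argument for \eqref{upper}, taking for $T$ an interval so short
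that $U'+T\subset U$. For a given $y_i$, the patch is contained in
$X(W+T,y_i)$. Consider the pairs $\{\ell,\ell+r\}\subset B_\rho$ with
\[\ell\alpha+y_i\in U'\cap(W+T)\cap(W+T-v).\]
The set on the right is a finite union of intervals, of measure at least
$\eta$, so there are at least $(\eta-o(1))2\rho$ such pairs. They are
disjoint, because $U'$ and $U'+v$ are. By \eqref{forbidden}, no patch
belonging to $y_i$ contains $\ell+r$ without containing $\ell$. Each pair
thus has only three possible states instead of four. On shrinking $T$ we get
\[h_\pc(X(W,y))\le\theta(W)-\eta\log_2\tfrac43<\theta(\bd).\qedhere\]
\end{proof}

A null $F_\sigma$ set is meagre, so \eqref{main} is also generic in the sense
of Baire. In the other direction, the badly approximable numbers and the
algebraic irrationals together form a null $F_\sigma$ set, so a single window
can make all of them exceptional. When the gaps in the boundary shrink
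quickly, there are fewer exceptions.

\begin{theorem}\label{dimension}
Let $W\subset\T$ be a window with $W=W^+$, and let $0<\kappa\le1$. Suppose
that $\sum_G\theta(G)^\kappa<\infty$, where $G$ runs through the components
of\/ $\T\setminus\bd$. Then the exceptional set of $W$ has
$\kappa$-dimensional Hausdorff measure zero.
\end{theorem}

\begin{proof}
Otherwise, by \eqref{frostman}, there is a random $\alpha$ that is almost
surely not free and lies in each arc $G$ with probability
$O(\theta(G)^\kappa)$. The same estimate holds for $\ell\alpha$, for each
fixed $\ell\ne0$. Hence $\ell\alpha$ has no atoms and smooths every arc. By
Lemma~\ref{smooth}(a) and the convergence of the sum, it also smooths every
union of components of $\T\setminus\bd$. Each of $W_0$, $W_1$ and $\bd$ is
such a union or the complement of one. Taking $\U$ to consist of arcs, we get
a contradiction to Theorem~\ref{asfree}.
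\end{proof}

For instance, the Smith--Volterra--Cantor set has measure $\frac12$ and has
$2^{j-1}$ gaps of length $4^{-j}$ for each $j\ge1$. Its codings therefore
have entropy exactly $\frac12$, for almost every $y$, for all $\alpha$
outside a set of Hausdorff dimension at most $\frac12$.

\appendix
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\section{Facts about model sets, entropy and approximation}

Densities are taken along the balls $B_\rho$. If $C\subset H$ is compact
then, for every $y\in H$,
\begin{equation}\label{compact}
\limsup_{\rho\to\infty}\frac{|X(C,y)\cap B_\rho|}{\operatorname{vol}B_\rho}
\le d\,\theta(C).
\end{equation}
If the boundary of $C$ is null, the density exists and equals $d\,\theta(C)$;
see \cite{Moo,HR}. For any relatively compact Borel set $E$, Moody's uniform
distribution theorem \cite{Moo} says that
\begin{equation}\label{moody}
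X(E,y)\text{ has density }d\,\theta(E)\quad\text{for almost every }y.
\end{equation}
The action of $\R^n$ on $Z$ is uniquely ergodic \cite{Sch,Moo}. Unfolding the
integral gives, for Borel sets $B\subset\R^n$,
\begin{equation}\label{mean}
\int_Z|X(E,z)\cap B|\,{\rm d}z=d\,\theta(E)\operatorname{vol}B.
\end{equation}
If $f$ is a bounded real Borel function on $H$ with compact support, then
$f*\tilde f$ is continuous, positive definite and compactly supported. The
Poisson summation formula for model sets \cite{BM,RS} then gives
\begin{equation}\label{poisson}
\Bigl(d\sum_{a\in L}(f*\tilde f)(a^*)\,\delta_a\Bigr)^{\wedge}
=d^2\sum_{(u,\chi)\in\mathcal L^\circ}|\widehat f(\chi)|^2\,\delta_u.
\end{equation}

Suppose that a measure-preserving action of $\Z^n$ has a factor $Z$ of
entropy zero, and that the translates of a finite partition $\mathcal Q$,
together with $Z$, generate the $\sigma$-algebra. Let $\mathcal Q_N$ be the
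join of the translates of $\mathcal Q$ by $\Z^n\cap[0,N)^n$. By the
Abramov--Rokhlin formula \cite{WZ} and subadditivity, the entropy of the
action is
\begin{equation}\label{AR}\inf_{N\ge1}N^{-n}\,{\rm H}(\mathcal Q_N\mid Z).
\end{equation}

For irrational $\alpha$ and a finite union of arcs $E\subset\T$, Weyl's
differencing argument \cite[Ch.~1]{KN} gives, uniformly in $y$ and $\beta$,
\begin{equation}\label{weyl}
|\{\ell\in\Z:|\ell|<\rho,\ y+\beta\ell+\alpha\ell^2\in E\}|
=(\theta(E)+o(1))\,2\rho.
\end{equation}
Roth's theorem \cite{Roth} says that $|\alpha-a/q|\gg q^{-2-\epsilon}$ for
each real algebraic irrational $\alpha$ and each $\epsilon>0$. Finally, by
Frostman's lemma \cite[Thm.~8.8]{Mat}, a Borel subset of $\T$ of positive
$\kappa$-dimensional Hausdorff measure carries a probability measure $\sigma$
with
\begin{equation}\label{frostman}
\sigma(G)=O(\theta(G)^\kappa)\quad\text{for all arcs }G.
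\end{equation}

\begin{thebibliography}{99}

\bibitem{BJL} M.~Baake, T.~J\"ager and D.~Lenz, Toeplitz flows and model
sets, \emph{Bull. London Math. Soc.} \textbf{48} (2016), 691--698.

\bibitem{BLR} M.~Baake, D.~Lenz and C.~Richard, Pure point diffraction
implies zero entropy for Delone sets with uniform cluster frequencies,
\emph{Lett. Math. Phys.} \textbf{82} (2007), 61--77.

\bibitem{BM} M.~Baake and R.~V.~Moody, Weighted Dirac combs with pure point
diffraction, \emph{J. reine angew. Math.} \textbf{573} (2004), 61--94.

\bibitem{BMP} M.~Baake, R.~V.~Moody and P.~A.~B.~Pleasants, Diffraction from
visible lattice points and $k$th power free integers, \emph{Discrete Math.}
\textbf{221} (2000), 3--42.

\bibitem{Cel} F.~Cellarosi, Intrinsic ergodicity for $\mathfrak B$-free
integers in number fields, preprint (2026), arXiv:2607.11330.

\bibitem{DKS} A.~Dymek, J.~Ku{\l}aga-Przymus and D.~Sell, Invariant measures
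for $\mathcal B$-free systems revisited, \emph{Ergodic Theory Dynam. Systems}
\textbf{44} (2024).

\bibitem{FGJO} G.~Fuhrmann, E.~Glasner, T.~J\"ager and C.~Oertel, Irregular
model sets and tame dynamics, \emph{Trans. Amer. Math. Soc.} \textbf{374}
(2021), 3703--3734.

\bibitem{HR} C.~Huck and C.~Richard, On pattern entropy of weak model sets,
\emph{Discrete Comput. Geom.} \textbf{54} (2015), 741--757.

\bibitem{JLO} T.~J\"ager, D.~Lenz and C.~Oertel, Model sets with positive
entropy in Euclidean cut and project schemes, \emph{Ann. Sci. \'Ec. Norm.
Sup\'er.} (4) \textbf{52} (2019), 1073--1106.

\bibitem{Kel} G.~Keller, Generalized heredity in $\mathcal B$-free systems,
\emph{Stoch. Dyn.} \textbf{21} (2021).

\bibitem{KR} G.~Keller and C.~Richard, Dynamics on the graph of the torus
parametrization, \emph{Ergodic Theory Dynam. Systems} \textbf{38} (2018),
1048--1085.

\bibitem{KN} L.~Kuipers and H.~Niederreiter, \emph{Uniform Distribution of
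Sequences}, Wiley, New York, 1974.

\bibitem{KLW} J.~Ku{\l}aga-Przymus, M.~Lema\'nczyk and B.~Weiss, On invariant
measures for $\mathcal B$-free systems, \emph{Proc. London Math. Soc.} (3)
\textbf{110} (2015), 1435--1474.

\bibitem{MP} N.~G.~Markley and M.~E.~Paul, Almost automorphic symbolic
minimal sets without unique ergodicity, \emph{Israel J. Math.} \textbf{34}
(1979), 259--272.

\bibitem{Mat} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean
Spaces}, Cambridge University Press, Cambridge, 1995.

\bibitem{Moo} R.~V.~Moody, Uniform distribution in model sets, \emph{Canad.
Math. Bull.} \textbf{45} (2002), 123--130.

\bibitem{Pec} R.~Peckner, Uniqueness of the measure of maximal entropy for
the squarefree flow, \emph{Israel J. Math.} \textbf{210} (2015), 335--357.

\bibitem{PH} P.~A.~B.~Pleasants and C.~Huck, Entropy and diffraction of the
$k$-free points in $n$-dimensional lattices, \emph{Discrete Comput. Geom.}
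\textbf{50} (2013), 39--68.

\bibitem{RS} C.~Richard and N.~Strungaru, Pure point diffraction and Poisson
summation, \emph{Ann. Henri Poincar\'e} \textbf{18} (2017), 3903--3931.

\bibitem{Roth} K.~F.~Roth, Rational approximations to algebraic numbers,
\emph{Mathematika} \textbf{2} (1955), 1--20.

\bibitem{Sch} M.~Schlottmann, Generalized model sets and dynamical systems,
in: \emph{Directions in Mathematical Quasicrystals}, CRM Monogr. Ser.
\textbf{13}, Amer. Math. Soc., Providence, RI, 2000, 143--159.

\bibitem{St} H.~Steinhaus, Sur les distances des points dans les ensembles de
mesure positive, \emph{Fund. Math.} \textbf{1} (1920), 93--104.

\bibitem{WZ} T.~Ward and Q.~Zhang, The Abramov--Rokhlin entropy addition
formula for amenable group actions, \emph{Monatsh. Math.} \textbf{114}
(1992), 317--329.

\end{thebibliography}

\end{document}
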